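\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathop{{}\mathbb{E}}}
\def\H{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\cF{\mathscr{F}}
\def\eps{\varepsilon}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Random separation by comparison]
{Random separation for stochastic\\ Allen--Cahn-type equations\\
by comparison with a scalar diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the random separation property of Bertacco, Orrieri
and Scarpa for stochastic $p$-Laplace Allen--Cahn equations with singular
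potential. The solution is compared with a driftless one-dimensional diffusion
driven by the same noise, and separation follows from Doob's inequality.
The proof works in every dimension and needs no higher-order degeneracy of the
noise. The same comparison gives the exponential estimate for the separation
layer, with a larger exponent, and the convergence of the layer as the noise
vanishes, with an explicit rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the distance between the solution of a stochastic
Allen--Cahn equation and the singular values $\pm1$ of its potential.
We first recall why this distance stays positive without noise, because our
proof follows the same route.

\textit{Deterministic setting.}
Let $u$ solve $\partial_tu-\Delta_pu+F'(u)=0$ with zero boundary values, where
$F'(r)\to\pm\infty$ as $r\to\pm1$. Any constant $a<1$ close to $1$ is a
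supersolution, and $-a$ is a subsolution. Testing with the positive part of
$u-a$, and likewise from below, shows that $|u_0|\leq a$ implies $|u|\leq a$
at all times. Thus an initial datum separated from $\pm1$ remains separated.

\textit{Stochastic setting.}
We consider the problem
\begin{equation}\label{eq:main}
\begin{aligned}
  \d u-\Delta_pu\,\d t+F'(u)\,\d t
  =\sqrt\eps\sum_{k}h_k(u)\,\d W_k
  \qquad&\text{in }(0,T)\times\OO\,,\\
  u=0\qquad&\text{on }(0,T)\times\partial\OO\,,\\
  u(0)=u_0\qquad&\text{in }\OO\,,
\end{aligned}
\end{equation}
where $\OO\subset\R^d$, $\eps\in(0,1]$, and the coefficients $h_k$ vanish at
$\pm1$. Noise of this kind was used by Bertacco \cite{B} to solve the equation
with logarithmic potential. The noise can push $u$ across a constant level
$a<1$, so the deterministic argument no longer applies as it stands.

Bertacco, Orrieri and Scarpa \cite{BOS} proved that almost every trajectory is
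nevertheless separated from $\pm1$, provided that $p>d$ and the $h_k$ vanish to
high order. They also estimated the law of the separation layer and studied its
limit as $\eps\downarrow0$. Their proof bounds $\int_\OO(1-u^2)^{-\varsigma}$
and a spatial H\"older norm of $u$ by two separate It\^o computations, and shows
that these bounds prevent $u$ from approaching $\pm1$. Their quantitative
results also need a localisation in space and Bernstein estimates for two
martingales. Orrieri and Scarpa \cite{OS} extended the almost sure statement to
$p=2$ and $d=2,3$ by adding $H^2$-estimates, and left the quantitative
statements open in that case \cite[Sec.~2.3]{OS}. We know of no other proof.

\textit{Our contribution.}
We let the constant supersolution move with the noise. The solution of
\[
  \d X=\sqrt\eps\sum_kh_k(X)\,\d W_k
\]
does not depend on the space variable, and it is a supersolution of
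\eqref{eq:main} as long as it stays close to $1$. It never reaches $1$.
Since it is a martingale, it stays close to $1$ with high probability if it
starts close enough. These three facts prove separation, and a Gaussian bound on
the exit probability of $X$ from an interval proves both quantitative results.

In this way we recover Theorems~2.3, 2.4 and~2.5 of \cite{BOS} with no
restriction on the dimension, and the first and third with no higher-order
assumption on the noise. We use \cite{BOS} only for the existence and regularity
of the solution to which those theorems refer. None of its separation estimates
is needed.

The tools are classical. Comparison through It\^o's formula for a positive part
goes back at least to Pardoux \cite{P}. Denis, Matoussi and Stoica
\cite{DMS,DM} developed it into maximum principles for uniformly parabolic
equations in which the boundary values are dominated by a real It\^o process.
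Spatially homogeneous solutions of equations with homogeneous noise were used by
Chueshov and Vuillermot \cite{CV1,CV2} to study long-time behaviour. The
martingale inequalities can be found in \cite{RY}. Our contribution is to apply
these tools to separation, with a stopped barrier that sees neither the
singularity of the potential nor the boundary condition.

\textit{Structure of the paper.}
The assumptions and results are stated in Section~\ref{sec:main}.
Section~\ref{sec:sep} proves the comparison lemma and the separation property.
The two quantitative results are derived in Sections~\ref{sec:prob}
and~\ref{sec:conv}, and Section~\ref{sec:ex} gives examples.

\section{Main results}
\label{sec:main}

{\bf Setting}.
Fix $T>0$ and a filtered probability space
$(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ with the usual conditions.
Let $(W_k)_{k\in\N}$ be independent $(\cF_t)$-Brownian motions, that is, the
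coordinates of a cylindrical Wiener process. Let $\OO\subset\R^d$, $d\geq1$,
be a bounded Lipschitz domain.

{\bf Notation}.
We write $Q:=(0,T)\times\OO$, $H:=L^2(\OO)$, $V_p:=W^{1,p}_0(\OO)$ and
$r_+:=\max\{r,0\}$. The norm of $\ell^2$ is denoted by $|\cdot|$, and
$g\cdot\d W$ stands for $\sum_kg_k\,\d W_k$. The space $W_0^{n,\infty}(-1,1)$
consists of the functions in $W^{n,\infty}(-1,1)$ whose derivatives of order
$0,\dots,n-1$ vanish at $\pm1$.

Assumptions {\bf A}, {\bf B} and {\bf C} below are those of \cite{BOS}.

{\bf Assumption A}. We have $p\in[2,+\infty)$, and $\Delta_p:V_p\to V_p^*$ is
given by
\[
  \langle\Delta_pv,z\rangle=-\int_\OO|\nabla v|^{p-2}\nabla v\cdot\nabla z\,,
  \qquad v,z\in V_p\,.
\]

{\bf Assumption B}. The potential $F\in C^2(-1,1)$ is nonnegative, $F'(0)=0$,
$F''$ is bounded below, and $F'(r)\to\pm\infty$ as $r\to\pm1$. We denote by
$(-1,r_F)$ the largest interval of this form on which $F'\leq0$, and by
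$(R_F,1)$ the largest interval of this form on which $F'\geq0$.

{\bf Assumption C}. Each $h_k$ belongs to $W^{1,\infty}_0(-1,1)$, and for some
$C_\H>0$
\[
  \sum_k\left(\|h_k\|^2_{W^{1,\infty}(-1,1)}
  +\|F''h_k^2\|_{L^\infty(-1,1)}\right)\leq C_\H^2\,.
\]
We extend $h:=(h_k)_k$ by zero to a map $\R\to\ell^2$. All we need from this
assumption is
\begin{equation}\label{eq:lip}
  h(\pm1)=0\,,\qquad|h(r)|\leq C_\H\,,\qquad
  |h(r)-h(s)|\leq C_\H|r-s|\qquad\forall\,r,s\in\R\,.
\end{equation}

Throughout the paper the initial datum satisfies
\begin{equation}\label{eq:u0}
  u_0\in V_p\cap L^\infty(\OO)\,,\qquad
  \|u_0\|_{L^\infty(\OO)}=1-\delta_0\,,\qquad\delta_0\in(0,1)\,.
\end{equation}
We set $a_0:=\max\{1-\delta_0,|r_F|,|R_F|\}\in(0,1)$, so that
\begin{equation}\label{eq:a0}
  |u_0|\leq a_0\,,\qquad F'\geq0\ \text{ on }(a_0,1)\,,\qquad
  F'\leq0\ \text{ on }(-1,-a_0)\,.
\end{equation}

A \emph{solution} of \eqref{eq:main} is an adapted process $u$ with continuous
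paths in $H$ such that $|u|<1$ almost everywhere,
\[
  u\in L^p(\Omega\times(0,T);V_p)\,,\qquad
  \Delta_pu,\ F'(u)\in L^2(\Omega\times Q)\,,
\]
and, almost surely for all $t\in[0,T]$,
\[
  u(t)=u_0+\int_0^t\big(\Delta_pu-F'(u)\big)\,\d s
  +\sqrt\eps\int_0^th(u)\cdot\d W\qquad\text{in }H\,.
\]
Under {\bf A--B--C} and \eqref{eq:u0}, the process constructed in
\cite[Thm.~2.2]{BOS} is such a solution, and its paths are weakly continuous in
$V_p$. Our proofs use only the definition just given. We write $u_\eps$ when the
value of $\eps$ matters, and define the \emph{separation layer}
\[
  \Lambda_\eps:=1-\sup_{t\in[0,T]}\|u_\eps(t)\|_{L^\infty(\OO)}\,,
  \qquad\Lambda:=\Lambda_1\,.
\]
The $L^\infty$-norm is lower semicontinuous on $H$, so the supremum may be taken
over any dense set of times. Hence $\Lambda_\eps$ is a random variable, it equals
$1-\|u_\eps\|_{L^\infty(Q)}$, and $0\leq\Lambda_\eps\leq\delta_0$ almost surely.
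If $p>d$, as in \cite{BOS}, then $u_\eps(t)\in V_p\subset C^0(\overline\OO)$ for
every $t$, and
\[
  1-\Lambda_\eps=\sup_{(t,x)\in[0,T]\times\overline\OO}|u_\eps(t,x)|\,.
\]
In that case all the statements below hold pointwise in space and time.

\begin{thm}[Separation property]\label{thm:sep}
Assume {\bf A--B--C} and \eqref{eq:u0}. For every $\eps\in(0,1]$ we have
$\Lambda_\eps>0$ almost surely, that is,
\[
  \P\Big\{\exists\,\delta\in(0,\delta_0]:\
  \sup_{t\in[0,T]}\|u_\eps(t)\|_{L^\infty(\OO)}\leq1-\delta\Big\}=1\,.
\]
\end{thm}

Higher-order degeneracy of the noise is needed only for the next result.

{\bf Assumption D}. For some integer $\varsigma\geq1$ and some
$C_{\H,\varsigma}>0$, each $h_k$ belongs to $W_0^{\varsigma+2,\infty}(-1,1)$ and
$\sum_k\|h_k\|^2_{W^{\varsigma+2,\infty}(-1,1)}\leq C_{\H,\varsigma}^2$.

In \cite{BOS} this assumption also includes $\varsigma(p-d)>pd$, which we do not
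require.

\begin{thm}[Probability of separation]\label{thm:prob}
Assume {\bf A--B--C--D} and \eqref{eq:u0}, and set
\[
  L:=\frac1{2^{2\varsigma+8}\,TC_{\H,\varsigma}^2}\,,\qquad
  \delta_*:=\min\left\{\frac{1-a_0}2,
  \Big(\frac L{\ln4}\Big)^{\frac1{2\varsigma+2}}\right\}\in(0,\delta_0)\,.
\]
Then
\[
  \P\{\Lambda\leq\delta\}\leq\exp\big(-L\delta^{-(2\varsigma+2)}\big)
  \qquad\forall\,\delta\in(0,\delta_*)\,.
\]
\end{thm}

The bound in \cite[Thm.~2.4]{BOS} has the form $\exp(-L\delta^{-\rho})$, with
$\rho=p\frac{\varsigma-d/\alpha}{p+d/\alpha}$ and
$\alpha\in(d/\varsigma,1-d/p)$. Since $\rho<\varsigma<2\varsigma+2$, it follows
from Theorem~\ref{thm:prob} for every such $\alpha$.

\begin{thm}[Convergence of the separation layer]\label{thm:conv}
Assume {\bf A--B--C} and \eqref{eq:u0}, and suppose that
$\max\{|r_F|,|R_F|\}\leq1-\delta_0$. Then, for all $\eta\in(0,\delta_0)$ and
$\eps\in(0,1]$,
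\[
  \P\{|\Lambda_\eps-\delta_0|\geq\eta\}
  \leq4\exp\left(-\frac{\eta^2}{8\eps TC_\H^2}\right).
\]
In particular $\Lambda_\eps\to\delta_0$ in probability as $\eps\downarrow0$, and
\[
  \limsup_{\eps\downarrow0}\,\eps\ln\P\{|\Lambda_\eps-\delta_0|\geq\eta\}
  \leq-N(\delta_0-\eta)\,,\qquad
  N(\delta):=\frac{(\delta_0-\delta)^2}{8TC_\H^2}\,.
\]
\end{thm}

\section{Separation property}
\label{sec:sep}

Fix $\eps\in(0,1]$, write $u=u_\eps$, and put
\[
  S^\pm:=\sup_{t\in[0,T]}\esssup_{\OO}\,(\pm u(t))\,,\qquad\text{so that}\qquad
  1-\Lambda_\eps=\max\{S^+,S^-\}\,.
\]
The process $-u$ solves \eqref{eq:main} with data $-u_0$, $F(-\,\cdot)$ and
$-h(-\,\cdot)$. These satisfy our assumptions with the same constants and the
same $a_0$. It therefore suffices to estimate $S^+$.

We shall use Doob's inequality in the following form: if $Z$ is a nonnegative
continuous martingale and $\lambda>0$, then
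$\P\{\max_{[0,T]}Z\geq\lambda\}\leq\lambda^{-1}\E Z(0)$.

\subsection{Pathwise comparison}
For $y\in(a_0,1)$, let $X$ be the real-valued solution of
\begin{equation}\label{eq:X}
  X(t)=y+\sqrt\eps\int_0^th(X)\cdot\d W\,,\qquad t\in[0,T]\,.
\end{equation}
Since $h$ is bounded and Lipschitz, $X$ exists, is unique, and is a continuous
martingale. By \eqref{eq:lip} we can write $\sqrt\eps\,h(X)=-(1-X)\kappa$ for a
progressively measurable $\ell^2$-valued process $\kappa$ with
$|\kappa|\leq C_\H$. Then $\d(1-X)=(1-X)\,\kappa\cdot\d W$, and so
\begin{equation}\label{eq:pos}
  1-X(t)=(1-y)\exp\left(\int_0^t\kappa\cdot\d W
  -\frac12\int_0^t|\kappa|^2\,\d s\right)>0\,.
\end{equation}
Thus $\max_{[0,T]}X<1$ almost surely.

\begin{lem}\label{lem:comp}
Almost surely on the event $\{\min_{[0,T]}X>a_0\}$, we have
$S^+\leq\max_{[0,T]}X$.
\end{lem}

\begin{proof}
Let $\tau:=T\wedge\inf\{t:X(t)\leq a_0\}$ and
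$w(t):=u(t\wedge\tau)-X(t\wedge\tau)$. Then $|w|\leq2$, $w(0)\leq0$, and
$\d w=f\,\d t+g\cdot\d W$ in $H$, where
\[
  f:=1_{[0,\tau]}\big(\Delta_pu-F'(u)\big)\,,\qquad
  g:=1_{[0,\tau]}\sqrt\eps\,\big(h(u)-h(X)\big)\,.
\]
By \eqref{eq:lip} we have $|g|\leq C_\H|w|$.

{\sc Step 1.}
It\^o's formula for the $C^2$ function $r\mapsto r_+^3$ gives
\begin{equation}\label{eq:ito}
  \E\int_\OO w_+^3(t)=3\E\int_0^t\!\!\int_\OO\big(w_+^2f+w_+|g|^2\big)
  \qquad\forall\,t\in[0,T]\,.
\end{equation}
To justify this, let $P_n$ replace a function by its mean on each nonempty set
$\OO\cap D$, where $D$ is an open dyadic cube of side $2^{-n}$. On each of these
finitely many sets, $P_nw$ is a real It\^o process. Apply the scalar It\^o
formula, take expectations, and integrate over $\OO$. The stochastic integrals
have bounded integrands, hence mean zero, and we obtain \eqref{eq:ito} for
$P_nw$, $P_nf$ and $P_ng$. The $P_n$ are contractions of $H$ that converge
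strongly to the identity. Hence these three processes converge to $w$, $f$ and
$g$ in $L^2$ of $\Omega\times Q$, and $P_nw(t)\to w(t)$ in
$L^2(\Omega\times\OO)$. Since $|P_nw|\leq2$, we can pass to the limit.

{\sc Step 2.}
On $[0,\tau]$ we have $X\geq a_0>0$. The function $r\mapsto(r-X)_+^2$ therefore
vanishes at $r=0$, and it is $C^1$ and Lipschitz on $[-1,1]$. It follows that
$w_+^2\in V_p$ for almost every time in $[0,\tau]$, and
\[
  \int_\OO w_+^2\,\Delta_pu=-2\int_\OO w_+|\nabla u|^p\leq0\,.
\]
Where $w>0$ we have $u>a_0$, so $F'(u)\geq0$ by \eqref{eq:a0}. Thus
$\int_\OO w_+^2f\leq0$, and \eqref{eq:ito} yields
\[
  \E\int_\OO w_+^3(t)\leq3C_\H^2\int_0^t\E\int_\OO w_+^3(s)\,\d s\,.
\]
By Gronwall's lemma, $w_+(t)=0$ almost surely for each $t$. By continuity in $H$,
this holds almost surely for all $t$ at once. On the event in the statement
$\tau=T$, and the lemma follows.
\end{proof}

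\subsection{Separation of the trajectories}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Lemma~\ref{lem:comp} and \eqref{eq:pos}, we have $S^+<1$ almost surely on
$\{\min_{[0,T]}X>a_0\}$. Doob's inequality for the positive martingale $1-X$ then
gives
\[
  \P\{S^+\geq1\}\leq\P\Big\{\max_{[0,T]}\,(1-X)\geq1-a_0\Big\}
  \leq\frac{1-y}{1-a_0}\,.
\]
The left-hand side does not depend on $y$. Letting $y\uparrow1$ shows that
$S^+<1$ almost surely, and by symmetry the same holds for $S^-$. Hence
$\Lambda_\eps\in(0,\delta_0]$ almost surely, and we may take
$\delta=\Lambda_\eps$.
\end{proof}

\section{Probability of separation}
\label{sec:prob}

For the quantitative results we start the barrier at the centre of an interval
and estimate the probability that it leaves.

\begin{lem}\label{lem:exit}
Assume {\bf A--B--C} and \eqref{eq:u0}. Let $a_0\leq a<b<1$, and let $m>0$ be
such that $|h(r)|\leq m$ whenever $a\leq|r|\leq b$. Then
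\[
  \P\{\Lambda_\eps\leq1-b\}\leq4\exp\left(-\frac{(b-a)^2}{8\eps Tm^2}\right).
\]
\end{lem}

\begin{proof}
Take $y:=(a+b)/2$ in \eqref{eq:X}, and put $l:=(b-a)/2$ and $v:=\eps Tm^2$.
Let $M$ be the martingale $X-y$, stopped when $X$ first leaves $(a,b)$. Its
quadratic variation satisfies $[M](T)\leq v$, so
$\exp(\theta M-\frac12\theta^2[M])$ is a martingale of mean one for every
$\theta\in\R$. Doob's inequality with $\theta=\pm l/v$ gives
\[
  \P\Big\{\max_{[0,T]}|M|\geq l\Big\}\leq2\exp\left(-\frac{l^2}{2v}\right).
\]
Outside this event, $a<X<b$ on $[0,T]$, and Lemma~\ref{lem:comp} gives $S^+<b$
almost surely. Hence $\P\{S^+\geq b\}\leq2\exp(-l^2/(2v))$. Adding the same bound
for $S^-$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
By {\bf D} and Taylor's formula at $\pm1$,
\[
  |h(r)|\leq C_{\H,\varsigma}(1-|r|)^{\varsigma+2}\qquad\forall\,r\in[-1,1]\,.
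\]
For $\delta<\delta_*$ we apply Lemma~\ref{lem:exit} with $\eps=1$,
$a=1-2\delta$, $b=1-\delta$ and $m=C_{\H,\varsigma}(2\delta)^{\varsigma+2}$.
This gives
\[
  \P\{\Lambda\leq\delta\}\leq4\exp\big(-2L\delta^{-(2\varsigma+2)}\big)
  \leq\exp\big(-L\delta^{-(2\varsigma+2)}\big)\,,
\]
where the last step uses $L\delta^{-(2\varsigma+2)}\geq\ln4$.
\end{proof}

\section{Convergence of the separation layer}
\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The hypothesis says that $a_0=1-\delta_0$. Since $\Lambda_\eps\leq\delta_0$, we
have
\[
  \P\{|\Lambda_\eps-\delta_0|\geq\eta\}=\P\{\Lambda_\eps\leq\delta_0-\eta\}\,.
\]
Lemma~\ref{lem:exit} with $a=1-\delta_0$, $b=a+\eta$ and $m=C_\H$ gives the
stated bound. The two limits follow from it.
\end{proof}

\section{Examples and applications}
\label{sec:ex}

For $0<\theta<\theta_0$, consider the logarithmic potential
\[
  F(r)=\frac\theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)
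  +\frac{\theta_0}2(1-r^2)\,,
\]
which satisfies {\bf B}, and the coefficients
\[
  h_k(r)=\frac{(1-r^2)^n}{k+1}\,,\qquad k\in\N\,,
\]
where $n\geq1$ is an integer. Since $F''(r)=\theta(1-r^2)^{-1}-\theta_0$,
Assumption {\bf C} holds for every $n$. Theorems~\ref{thm:sep}
and~\ref{thm:conv} therefore apply for all $p\geq2$ and $d\geq1$, even when the
noise has only simple zeros at $\pm1$. If $n\geq3$, then {\bf D} holds with
$\varsigma=n-2$, and Theorem~\ref{thm:prob} gives
$\P\{\Lambda\leq\delta\}\leq\exp(-L\delta^{-(2n-2)})$ for small $\delta$.

The classical Allen--Cahn equation, with $p=2$ and $d=2,3$, is included. For
deterministic initial data, Theorems~\ref{thm:prob} and~\ref{thm:conv} thus
provide the probability estimates and the small-noise limit asked for in
\cite[Sec.~2.3]{OS}.

The argument does rely on two features of \eqref{eq:main}: the operator is of
second order, and the coefficients $h_k$ do not depend explicitly on $x$. It does
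not cover the Cahn--Hilliard equation or spatially coloured noise.

\end{document}
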